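\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\MK}{M^{\mc{K}}}
\newcommand{\XK}{\mb{X}[\mc{K}]}
\newcommand{\XpK}{\mb{X}'[\mc{K}]}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{CorollaryLetter}[TheoremLetter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp extrapolation in directional Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

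\begin{document}

\begin{abstract}
We determine the optimal bound in the Rubio de Francia extrapolation theorem from matrix weighted $L^p$ to directional Banach function spaces. If the convex-set valued maximal operator has norm $a$ on such a space and norm $b$ on its K\"othe dual, then a weighted bound $\phi([W]_p)$ is known to imply the bound $\phi(Ca^{1/p'}b^{1/p})$. We show that the smaller of the two factors, or any part of it, can be moved outside of $\phi$, and that the resulting estimate is optimal, up to dimensional constants, for every $\phi$, $p$, $a$ and $b$.

The result is new even for scalar weights, where it lowers the bound $ab$ for Calder\'on--Zygmund operators to $\min\{a,b\}^{1/2}\max\{a,b\}$. For matrix weights and $p=2$ it is attained by the Hilbert transform. The main tool is a reverse factorization theorem, proved by means of a hysteresis operator on the lattice of norms.
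\end{abstract}

\maketitle

\subsection*{Notation}
The dimensions $d,n\geq1$ are fixed, and $\F$ is the real or the complex field. The space $\F^n$ carries the scalar product $u\cdot v=\sum_ku_k\overline{v_k}$, the norm $|u|$, and the standard basis $e_1,\ldots,e_n$. Cubes in $\R^d$ are closed and axis-parallel. A cube $Q$ has side length $\ell(Q)$ and concentric triple $3Q$. We set $\langle f\rangle_Q:=\frac1{|Q|}\int_Qf\,\mathrm{d}x$ and $Mf(x):=\sup_{Q\ni x}\langle|f|\rangle_Q$. Linear operators on scalar functions act on $\F^n$-valued functions component-wise. Constants implied by $\lesssim$, $\gtrsim$, $\eqsim$ depend only on the parameters in the subscript.

\section{Introduction}

\subsection{Matrix weighted Lebesgue spaces}
Let $1<p<\infty$. A matrix weight is a measurable map $W:\R^d\to\F^{n\times n}$ with Hermitian positive definite values, and $L^p_W=L^p_W(\R^d;\F^n)$ is normed by $\||Wf|\|_{L^p}$. We write $W\in A_p$ if $W^{-1}$ is locally in $L^{p'}$ and there is a $C$ such that for each cube $Q$ and each $u\in\F^n$ some $v\neq0$ satisfies
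\begin{equation}\label{eq:Ap}
\langle|Wu|^p\rangle_Q^{\frac1p}\langle|W^{-1}v|^{p'}\rangle_Q^{\frac1{p'}}\leq C|u\cdot v|.
\end{equation}
The least such $C$ is $[W]_p$. It equals the supremum over $Q$ of the norms of $f\mapsto\langle f\rangle_Q\ind_Q$ on $L^p_W$, and $[W^{-1}]_{p'}=[W]_p$, see \cite[Theorem~5.2]{Ni24}. For a scalar weight, $[w]_p^p$ is the classical characteristic $[w^p]_{A_p}$.

The bounds of operators on these spaces typically grow faster than linearly in $[W]_p$. For a Calder\'on--Zygmund operator $T$ one has
\begin{equation}\label{eq:A2}
\|T\|_{L^2_W\to L^2_W}\lesssim_{T,n}
\begin{cases}
[W]_2^2&\text{if $n=1$,}\\
[W]_2^3&\text{if $n\geq2$,}
\end{cases}
\end{equation}
by Hyt\"onen \cite{Hy12} and by Nazarov, Petermichl, Treil, and Volberg \cite{NPTV17}. The third power was shown to be optimal in \cite{DPTV24}, and the corresponding problem for $p\neq2$ was recently settled in \cite{JQWX26}, see also \cite{BYY26a}.

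Extrapolation transfers such bounds to other spaces. Bownik and Cruz-Uribe \cite{BC22} proved that a bound $\phi([W]_p)$ on $L^p_W$ for all $W\in A_p$ implies, up to a constant factor, the bound
\begin{equation}\label{eq:BC}
\phi\big(C[V]_q^{\max\{\frac{q'}{p'},\frac qp\}}\big)
\end{equation}
on $L^q_V$ for all $1<q<\infty$ and $V\in A_q$. Off-diagonal and $A_\infty$ versions are given in \cite{Wa26}.

\subsection{Directional Banach function spaces}
Nieraeth \cite{Ni24} introduced a class of target spaces that is defined without reference to a weight. An \emph{$\F^n$-directional Banach function space} is a Banach space $\mb{X}$ of measurable functions $\R^d\to\F^n$ with two properties:
\begin{itemize}
\item if $f\in\mb{X}$ and $h$ is a measurable scalar function with $|h|\leq1$, then $hf\in\mb{X}$ and $\|hf\|_{\mb{X}}\leq\|f\|_{\mb{X}}$;
\item the only measurable $g$ with $\int f\cdot g\,\mathrm{d}x=0$ for all $f\in\mb{X}$ is $g=0$.
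\end{itemize}
These are called the directional ideal property and non-degeneracy. The K\"othe dual $\mb{X}'$ is normed by $\sup_{\|f\|_{\mb{X}}=1}\int|f\cdot g|\,\mathrm{d}x$, and $\mb{X}$ is \emph{K\"othe reflexive} if $\mb{X}''=\mb{X}$ isometrically. This implies the \emph{Fatou property}, which says that the closed unit ball of $\mb{X}$ is closed under a.e.\ convergence.

Let $\mc{K}$ be the family of non-empty closed convex subsets of $\F^n$ that are invariant under unimodular scalars. For a measurable $F:\R^d\to\mc{K}$, let $S^0(F)$ be the set of measurable $f$ with $f(x)\in F(x)$ a.e. The space $\XK$ consists of those $F$ for which
\[
\|F\|_{\XK}:=\sup_{f\in S^0(F)}\|f\|_{\mb{X}}<\infty.
\]
The convex-set valued maximal function $\MK F(x)$ of \cite{BC22} is the smallest member of $\mc{K}$ that contains $\langle f\rangle_Q$ for all $f\in S^0(F)$ and all cubes $Q\ni x$. Boundedness of $\MK$ on $\XK$ is understood to include that these averages exist. Our standing assumption and notation are
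\begin{equation}\label{eq:ab}
\|\MK\|_{\XK\to\XK}\leq a,\qquad\|\MK\|_{\XpK\to\XpK}\leq b,
\end{equation}
\begin{equation}\label{eq:alphabeta}
\alpha:=a^{\frac1{p'}},\qquad\beta:=b^{\frac1p}.
\end{equation}

The main theorem of \cite{Ni24} concerns K\"othe reflexive spaces that satisfy \eqref{eq:ab} and a component-wise saturation condition. It states that a bound $\phi([W]_p)$ for a map $T$ on all spaces $L^p_W$ with $W\in A_p$ implies
\begin{equation}\label{eq:old}
\|Tf\|_{\mb{X}}\lesssim_n\phi(C_n\alpha\beta)\|f\|_{\mb{X}}.
\end{equation}
For $n=1$ this goes back to \cite{CMP11, CMM22}, see also \cite{Ni23}. More recently, Lerner \cite{Le26} showed that for $n=1$ the boundedness on the dual is automatic in $s$-concave spaces, and Cao \cite{Ca26} obtained a multilinear theorem. To our knowledge, the dependence on $a$ and $b$ in \eqref{eq:old} has not been improved for any $n$.

Two losses in \eqref{eq:old} are pointed out in \cite{Ni24}. For $\mb{X}=L^q_V$, where $a\eqsim_{d,n,q}[V]_q^{q'}$ and $b\eqsim_{d,n,q}[V]_q^q$ are admissible, it produces the sum of the two exponents in \eqref{eq:BC} instead of their maximum. For Calder\'on--Zygmund operators it gives $(ab)^{3/2}$, whereas convex body domination gives
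\begin{equation}\label{eq:sparse}
\|Tf\|_{\mb{X}}\lesssim_{T,n}ab\,\|f\|_{\mb{X}}
\end{equation}
for bounded, compactly supported $f$, see \cite[Corollary~D]{Ni24}. This raises the question of what the best bound in terms of $a$ and $b$ is.

\subsection{Main results}
Our first two theorems answer this question.

\begin{TheoremLetter}\label{thm:A}
Let $1<p<\infty$, let $\phi:[0,\infty)\to[0,\infty)$ be increasing, and let $T:\bigcup_{W\in A_p}L^p_W\to L^0(\R^d;\F^n)$ be a map with
\begin{equation}\label{eq:hyp}
\|Tf\|_{L^p_W}\leq\phi([W]_p)\|f\|_{L^p_W}\qquad(W\in A_p,\ f\in L^p_W).
\end{equation}
Let $\mb{X}$ be an $\F^n$-directional Banach function space with the Fatou property that satisfies \eqref{eq:ab} for some $a,b\geq1$. Then $Tf$ is defined for every $f\in\mb{X}$ and, with $C:=8\cdot9^dn^{\frac12}$,
\begin{equation}\label{eq:new}
\|Tf\|_{\mb{X}}\leq3n^2\inf_{\max\{\alpha,\beta\}\leq\tau\leq\alpha\beta}\frac{\alpha\beta}{\tau}\,\phi(C\tau)\,\|f\|_{\mb{X}}.
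\end{equation}
In particular,
\[
\|Tf\|_{\mb{X}}\leq3n^2\min\{a^{\frac1{p'}},b^{\frac1p}\}\,\phi\big(C\max\{a^{\frac1{p'}},b^{\frac1p}\}\big)\|f\|_{\mb{X}}.
\]
\end{TheoremLetter}

The choice $\tau=\alpha\beta$ gives back \eqref{eq:old}, except that our $C$ depends on $d$. For $\phi(t)=t^\gamma$ with $\gamma>1$, the other end of the interval gains the factor $\min\{\alpha,\beta\}^{\gamma-1}$. No saturation hypothesis is needed. We leave out $p=1$ and $p=\infty$ because there the interval in \eqref{eq:new} is a single point, and the estimate is the one of \cite{Ni24}.

\begin{TheoremLetter}\label{thm:B}
Let $1<p<\infty$ and $a,b\geq2$, and define $\alpha,\beta$ by \eqref{eq:alphabeta}.
\begin{enumerate}[(a)]
\item\label{it:B1} For every increasing $\phi$ there are an $\F^n$-directional Banach function space $\mb{X}$ with the Fatou property and
\begin{equation}\label{eq:abd}
\|\MK\|_{\XK\to\XK}\lesssim_da,\qquad\|\MK\|_{\XpK\to\XpK}\lesssim_db,
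\end{equation}
a map $T$ satisfying \eqref{eq:hyp}, and a non-zero $f\in\mb{X}$ such that
\[
\|Tf\|_{\mb{X}}\gtrsim_d\inf_{\max\{\alpha,\beta\}\leq\tau\leq\alpha\beta}\frac{\alpha\beta}{\tau}\,\phi(c_d\tau)\,\|f\|_{\mb{X}},
\]
where $c_d>0$ depends only on $d$.
\item\label{it:B2} If $\phi(t)=t^\gamma$ with $\gamma\geq1$, then there are a weighted Lebesgue space $\mb{X}$ satisfying \eqref{eq:abd} and a linear operator $T$ satisfying \eqref{eq:hyp} such that
\[
\|T\|_{\mb{X}\to\mb{X}}\gtrsim_{d,\gamma}\min\{\alpha,\beta\}\max\{\alpha,\beta\}^\gamma.
\]
\end{enumerate}
\end{TheoremLetter}

For $\mb{X}=L^q_V$, the argument of $\phi$ in the last display of Theorem~\ref{thm:A} is the one in \eqref{eq:BC}. The factor in front of $\phi$ does not appear in \eqref{eq:BC}, so Theorem~\ref{thm:A} does not contain that result. By Theorem~\ref{thm:B}, no estimate that uses only $a$ and $b$ can avoid this factor.

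The product $\alpha\beta$ in \eqref{eq:old} comes from reverse factorization: if $\xi$ and $\eta$ are scalar $A_1$ weights with constants $a$ and $b$, then $[\xi^{-1/p'}\eta^{1/p}]_p\leq\alpha\beta$. We show that after multiplication by a suitable function with values between $1/\min\{\alpha,\beta\}$ and $1$, this weight has characteristic at most $C_d\max\{\alpha,\beta\}$. The general statement is in terms of norm functions and their duals, which are recalled in Section~\ref{sec:norms}.

\begin{TheoremLetter}\label{thm:C}
Let $1<p<\infty$ and $a,b\geq1$, and let $\xi,\eta$ be norm functions such that, for every $u\in\F^n$,
\begin{equation}\label{eq:A1}
M(\xi(\cdot,u))\leq a\,\xi(\cdot,u),\qquad M(\eta(\cdot,u))\leq b\,\eta(\cdot,u)\qquad\text{a.e.}
\end{equation}
If $\max\{\alpha,\beta\}\leq\tau\leq\alpha\beta$, then there is a $W\in A_p$ with $[W]_p\leq4\cdot9^dn^{\frac12}\tau$ such that, for a.e.\ $x$ and all $u\in\F^n$,
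\[
|W(x)u|\leq\xi^\ast(x,u)^{\frac1{p'}}\eta(x,u)^{\frac1p},\qquad
|W(x)^{-1}u|\leq n^2\frac{\alpha\beta}{\tau}\,\xi(x,u)^{\frac1{p'}}\eta^\ast(x,u)^{\frac1p}.
\]
\end{TheoremLetter}

The case $\tau=\alpha\beta$ is the reverse factorization of \cite{BC22}, in the form of \cite[Lemma~6.5]{Ni24}. For smaller $\tau$ we build the weight from large scales to small ones. At each scale there is a lower and an upper barrier, and the weight changes only when a barrier pushes it. For real-valued functions this rule is the \emph{play operator} from the theory of hysteresis \cite{KP89}. We run it in the lattice of norms on $\F^n$. The larger of two $A_1$ constants also appears in work of Neugebauer \cite{Ne98}, where it determines which powers of a factored weight remain in $A_p$.

Finally, we consider singular integrals. In the scalar case Theorem~\ref{thm:A} improves on \eqref{eq:sparse}.

\begin{CorollaryLetter}\label{cor:D}
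Let $T$ be a Calder\'on--Zygmund operator, and let $X$ be a Banach function space over $\R^d$ with the Fatou property for which $a:=\|M\|_{X\to X}$ and $b:=\|M\|_{X'\to X'}$ are finite. Then
\[
\|T\|_{X\to X}\lesssim_T\min\{a,b\}^{\frac12}\max\{a,b\}.
\]
\end{CorollaryLetter}

We do not know whether this is optimal within the class of Calder\'on--Zygmund operators. For $n\geq2$ and $a=b$, Theorem~\ref{thm:A} and \eqref{eq:A2} give the bound $a^2$, in place of the $a^3$ given by \eqref{eq:old}. The Hilbert transform $H$ attains it.

\begin{TheoremLetter}\label{thm:E}
Let $d=1$, $n\geq2$, and $a\geq3$. There is a matrix weight $W$ such that $\mb{X}=L^2_W$ satisfies
\[
\|\MK\|_{\XK\to\XK}+\|\MK\|_{\XpK\to\XpK}\lesssim a,\qquad\|H\|_{\mb{X}\to\mb{X}}\gtrsim a^2.
\]
\end{TheoremLetter}

Thus, on the diagonal $a=b$ and for $d=1$, the bound \eqref{eq:sparse} is sharp exactly when $n\geq2$.

\subsection*{Organization}
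\begin{itemize}
\item Section~\ref{sec:norms} collects the facts about norms and norm functions that we use.
\item Section~\ref{sec:factorization} constructs the play operator and proves Theorem~\ref{thm:C}.
\item Section~\ref{sec:extrapolation} deduces Theorem~\ref{thm:A}.
\item Section~\ref{sec:sharp} contains the examples for Theorem~\ref{thm:B}.
\item Section~\ref{sec:applications} proves Corollary~\ref{cor:D} and Theorem~\ref{thm:E}.
\end{itemize}

\section{Norm functions}\label{sec:norms}

Let $h:\F^n\to[0,\infty)$ be continuous, positive away from $0$, and such that $h(\lambda u)=|\lambda|h(u)$ for $\lambda\in\F$. Then
\[
h^\ast(v):=\sup_{u\neq0}\frac{|u\cdot v|}{h(u)}
\]
is a norm. The map $h\mapsto h^\ast$ reverses the pointwise order, $h^{\ast\ast}\leq h$, and $N^{\ast\ast}=N$ for norms $N$. Hence $h^{\ast\ast}$ is the largest norm below $h$. The norms on $\F^n$ form a lattice, with
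\[
N_0\vee N_1:=\max\{N_0,N_1\},\qquad N_0\wedge N_1:=(N_0^\ast\vee N_1^\ast)^\ast.
\]
Both operations are monotone, and commute with multiplying both arguments by the same positive number.

Fix $1<p<\infty$. For norms $N_0,N_1$ we define the norms
\[
\mc{I}(N_0,N_1):=\big((N_0^\ast)^{\frac1{p'}}N_1^{\frac1p}\big)^{\ast\ast},\qquad
\mc{J}(N_0,N_1):=\big(N_0^{\frac1{p'}}(N_1^\ast)^{\frac1p}\big)^{\ast\ast}.
\]
Geometric means of this kind are used in \cite{BC22, Ni24}. We include a proof that they are almost dual to each other.

\begin{lemma}\label{lem:mean}
The norms $\mc{I}=\mc{I}(N_0,N_1)$ and $\mc{J}=\mc{J}(N_0,N_1)$ satisfy $\mc{J}^\ast\leq\mc{I}\leq n^{\frac32}\mc{J}^\ast$.
\end{lemma}
\begin{proof}
From $|u\cdot v|\leq(N_0^\ast(u)N_0(v))^{1/p'}(N_1(u)N_1^\ast(v))^{1/p}$ we see that the norm $\mc{J}^\ast=(N_0^{1/p'}(N_1^\ast)^{1/p})^\ast$ lies below $(N_0^\ast)^{1/p'}N_1^{1/p}$. Hence it lies below $\mc{I}$.

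John's theorem gives Hilbertian norms with $E_0\leq N_0^\ast\leq n^{1/2}E_0$ and $E_1\leq N_1\leq n^{1/2}E_1$. Take a basis $(u_j)$ that is orthogonal for both, and let $(v_j)$ be the dual basis, so that $u=\sum_j(u\cdot v_j)u_j$. Orthogonality gives $E_i(u_j)E_i^\ast(v_j)=1$ for $i=0,1$. As $N_0\leq E_0^\ast$ and $N_1^\ast\leq E_1^\ast$, it follows that $\mc{I}(u_j)\mc{J}(v_j)\leq n^{1/2}$. Therefore
\[
\mc{I}(u)\leq\sum_{j=1}^n|u\cdot v_j|\,\mc{I}(u_j)\leq\mc{J}^\ast(u)\sum_{j=1}^n\mc{J}(v_j)\mc{I}(u_j)\leq n^{\frac32}\mc{J}^\ast(u).\qedhere
\]
\end{proof}

A \emph{norm function} is a map $\rho:\R^d\times\F^n\to[0,\infty)$ such that $\rho(x):=\rho(x,\cdot)$ is a norm for a.e.\ $x$, and $\rho(\cdot,u)$ is measurable for every $u$. We apply the above operations to norm functions pointwise in $x$. They preserve measurability, since the supremum defining $h^\ast$ can be taken over a countable dense set. By the measurable form of John's theorem (see \cite[Section~4]{BC22} and \cite[Section~6]{Ni24}), every norm function $\rho$ admits a matrix weight $W$ with $|W(x)u|\leq\rho(x,u)\leq n^{1/2}|W(x)u|$. Equivalently, for a.e.\ $x$ and all $u$,
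\begin{equation}\label{eq:john}
|W(x)u|\leq\rho(x,u),\qquad|W(x)^{-1}u|\leq n^{\frac12}\rho^\ast(x,u).
\end{equation}

\section{Reverse factorization}\label{sec:factorization}

\subsection{The play operator}
Suppose that for each $k\in\Z\cup\{\infty\}$ we are given norms $L_k\leq U_k$ on $\F^n$, which we call barriers. For a norm $N$ put
\[
\Pi_k(N):=(N\vee L_k)\wedge U_k.
\]
The map $\Pi_k$ is monotone, and
\begin{equation}\label{eq:Pi}
L_k\leq\Pi_k(N)\leq U_k,\qquad N\wedge U_k\leq\Pi_k(N)\leq N\vee L_k.
\end{equation}
For $m\in\Z$ let $\rho_m^m:=L_m$, and let $\rho_k^m:=\Pi_k(\rho_{k-1}^m)$ for integers $k>m$. We define, pointwise on $\F^n$,
\begin{equation}\label{eq:play}
\rho_k:=\sup_{m\leq k}\rho_k^m\quad(k\in\Z),\qquad\rho_\infty:=\limsup_{k\to\infty}\Pi_\infty(\rho_k).
\end{equation}

\begin{lemma}\label{lem:play}
The $\rho_k$, $k\in\Z\cup\{\infty\}$, are norms with $L_k\leq\rho_k\leq U_k$. Moreover, the following hold for every $k\in\Z$ and every norm $N$:
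\begin{enumerate}[(a)]
\item\label{it:play1} If $L_j\leq N$ for all $k<j\leq\infty$, then $\rho_\infty\leq\rho_k\vee N$.
\item\label{it:play2} If $U_j^\ast\leq N$ for all $k<j\leq\infty$, then $\rho_\infty^\ast\leq\rho_k^\ast\vee N$.
\item\label{it:play3} If a second system of barriers satisfies $\widetilde L_j\leq\kappa L_j$ and $\widetilde U_j\leq\kappa U_j$ for some $\kappa>0$ and all $j\leq k$, then the associated norm satisfies $\widetilde\rho_k\leq\kappa\rho_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suprema and upper limits preserve homogeneity and subadditivity, so the first assertion follows from \eqref{eq:Pi}.

Since $\rho_m^{m-1}\geq L_m=\rho_m^m$, monotonicity shows that $\rho_k^m$ increases to $\rho_k$ as $m\to-\infty$. By Dini's theorem the convergence is uniform on the unit sphere. Thus, given $0<\theta<1$, we have $\theta\rho_{k-1}\leq\rho_{k-1}^m\leq\rho_{k-1}$ for all sufficiently negative $m$, and then $\theta\,\Pi_k(\rho_{k-1})\leq\rho_k^m\leq\Pi_k(\rho_{k-1})$. It follows that
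\[
\rho_k=\Pi_k(\rho_{k-1})\qquad(k\in\Z).
\]

In the situation of \ref{it:play1}, this recursion and \eqref{eq:Pi} give $\rho_j\leq\rho_k\vee N$ for all integers $j\geq k$ by induction. Another use of \eqref{eq:Pi} gives $\Pi_\infty(\rho_j)\leq\rho_k\vee N$, and we let $j\to\infty$. In the situation of \ref{it:play2} we have $U_j\geq N^\ast$ for $j>k$. The same induction gives $\rho_j\geq\rho_k\wedge N^\ast$ and $\Pi_\infty(\rho_j)\geq\rho_k\wedge N^\ast$ for $j\geq k$. Hence $\rho_\infty\geq\rho_k\wedge N^\ast$, which is \ref{it:play2} after taking duals. For \ref{it:play3}, induction on $j$ shows that $\widetilde\rho_j^{\,m}\leq\kappa\rho_j^m$ whenever $m\leq j\leq k$.
\end{proof}

If the barriers are norm functions, then so are the $\rho_k$, because \eqref{eq:play} involves only countably many operations.

\subsection{Construction of the weight}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
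By \eqref{eq:A1}, the functions $\xi(\cdot,u)$ and $\eta(\cdot,u)$ are locally integrable, and their averages over a cube are norms in $u$. Using a countable dense set of vectors, we find a set of full measure on which $\xi(x)$ and $\eta(x)$ are norms and \eqref{eq:A1} holds for all $u$ at once. All points below are taken from this set. Put $\kappa:=3^d$ and $D:=n^{3/2}\alpha\beta/\tau$.

\emph{Step 1: the barriers.} For $k\in\Z$ define the norm functions
\[
\xi_k(x,u):=\frac1a\sup_{\substack{Q\ni x\\ \ell(Q)\geq2^{-k}}}\langle\xi(\cdot,u)\rangle_Q,\qquad
\eta_k(x,u):=\frac1b\sup_{\substack{Q\ni x\\ \ell(Q)\geq2^{-k}}}\langle\eta(\cdot,u)\rangle_Q,
\]
and set $\xi_\infty:=\xi$, $\eta_\infty:=\eta$. By \eqref{eq:A1}, both sequences are increasing in $k\in\Z\cup\{\infty\}$. If $|x-z|_\infty\leq2^{-k}$, then every cube $Q\ni x$ with $\ell(Q)\geq2^{-k}$ satisfies $z\in3Q$. For such $x,z$ and all $j\leq k$ we therefore have
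\begin{equation}\label{eq:regular}
\kappa^{-1}\xi_j(z)\leq\xi_j(x)\leq\kappa\xi_j(z),\qquad\kappa^{-1}\eta_j(z)\leq\eta_j(x)\leq\kappa\eta_j(z).
\end{equation}
For $k\in\Z\cup\{\infty\}$ let
\[
L_k:=D^{-1}\mc{I}(\xi_k,\eta_k),\qquad U_k:=\mc{J}(\xi_k,\eta_k)^\ast.
\]
Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:gap}
L_k\leq\frac{\tau}{\alpha\beta}U_k\leq U_k.
\end{equation}
Let $\rho_k$ be the norm functions obtained from these barriers by \eqref{eq:play}. Write $\rho:=\rho_\infty$, and choose $W$ as in \eqref{eq:john}. By Lemmas~\ref{lem:play} and~\ref{lem:mean},
\[
\rho\leq U_\infty\leq\mc{I}(\xi,\eta)\leq(\xi^\ast)^{\frac1{p'}}\eta^{\frac1p},\qquad
\rho^\ast\leq L_\infty^\ast\leq D\mc{J}(\xi,\eta)\leq D\,\xi^{\frac1{p'}}(\eta^\ast)^{\frac1p}.
\]
This proves the two pointwise estimates for $W$.

\emph{Step 2: averages over a cube.} Fix a cube $Q$, a point $z\in Q$, and the integer $k$ with $2^{-k-1}<\ell(Q)\leq2^{-k}$. Abbreviate
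\[
L:=L_k(z),\qquad R:=\rho_k(z),\qquad U:=U_k(z).
\]
We claim that, for all $u,v\in\F^n$,
\begin{equation}\label{eq:averages}
\langle\rho(\cdot,u)^p\rangle_Q^{\frac1p}\leq\kappa\big(R(u)+\beta L(u)\big),\qquad
\langle\rho^\ast(\cdot,v)^{p'}\rangle_Q^{\frac1{p'}}\leq\kappa\big(R^\ast(v)+\alpha U^\ast(v)\big).
\end{equation}

Let $x\in Q$. By \eqref{eq:regular}, the barriers of index $j\leq k$ at $x$ and at $z$ differ by a factor of at most $\kappa$. Lemma~\ref{lem:play}\ref{it:play3} then gives
\begin{equation}\label{eq:frozen}
\kappa^{-1}R\leq\rho_k(x)\leq\kappa R.
\end{equation}
Since $z\in3Q$ and $\ell(3Q)\geq2^{-k}$, we also have
\begin{equation}\label{eq:avxieta}
\langle\xi(\cdot,u)\rangle_Q\leq\kappa a\,\xi_k(z,u),\qquad\langle\eta(\cdot,u)\rangle_Q\leq\kappa b\,\eta_k(z,u).
\end{equation}

For $k<j\leq\infty$ we have $\xi_j(x)\geq\xi_k(x)\geq\kappa^{-1}\xi_k(z)$ and $\eta_j(x)\leq\eta(x)$, so that
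\[
L_j(x)\leq\Lambda(x):=\kappa^{\frac1{p'}}D^{-1}\mc{I}(\xi_k(z),\eta(x)).
\]
By Lemma~\ref{lem:play}\ref{it:play1} and \eqref{eq:frozen}, this implies $\rho(x)\leq\kappa R+\Lambda(x)$. From \eqref{eq:avxieta} we get
\[
\langle\Lambda(\cdot,u)^p\rangle_Q^{\frac1p}\leq\kappa^{\frac1{p'}}D^{-1}\xi_k^\ast(z,u)^{\frac1{p'}}\langle\eta(\cdot,u)\rangle_Q^{\frac1p}
\leq\kappa\beta D^{-1}\xi_k^\ast(z,u)^{\frac1{p'}}\eta_k(z,u)^{\frac1p}.
\]
The left-hand side is a norm in $u$. It is therefore bounded by the largest norm below the right-hand side, which is $\kappa\beta L$. This proves the first half of \eqref{eq:averages}.

Likewise, for $k<j\leq\infty$ we have $\xi_j(x)\leq\xi(x)$ and $\eta_j(x)\geq\kappa^{-1}\eta_k(z)$, so that
\[
U_j(x)^\ast\leq\Gamma(x):=\kappa^{\frac1p}\mc{J}(\xi(x),\eta_k(z)).
\]
Lemma~\ref{lem:play}\ref{it:play2} and \eqref{eq:frozen} give $\rho^\ast(x)\leq\kappa R^\ast+\Gamma(x)$. By \eqref{eq:avxieta}, the norm $v\mapsto\langle\Gamma(\cdot,v)^{p'}\rangle_Q^{1/p'}$ lies below $\kappa\alpha\,\xi_k(z)^{1/p'}\eta_k^\ast(z)^{1/p}$, and hence below $\kappa\alpha U^\ast$. This proves the second half.

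\emph{Step 3: the $A_p$ condition.} Consider the norm $N:=R+\beta L$. Using $L\leq R\leq U$, \eqref{eq:gap}, and $1\leq\alpha,\beta\leq\tau$, we find
\[
N\leq(1+\beta)R\leq2\tau R,\qquad\alpha N\leq(\alpha+\tau)U\leq2\tau U.
\]
Taking duals and adding yields $R^\ast+\alpha U^\ast\leq4\tau N^\ast$. Given $u$, choose $v\neq0$ with $N(u)N^\ast(v)=|u\cdot v|$. Then \eqref{eq:john} and \eqref{eq:averages} give
\[
\langle|Wu|^p\rangle_Q^{\frac1p}\langle|W^{-1}v|^{p'}\rangle_Q^{\frac1{p'}}\leq\kappa N(u)\cdot4n^{\frac12}\kappa\tau N^\ast(v)=4\cdot9^dn^{\frac12}\tau|u\cdot v|.
\]
Since \eqref{eq:averages} also shows that $W^{-1}$ is locally in $L^{p'}$, the proof is complete.
\end{proof}

\section{Extrapolation}\label{sec:extrapolation}

As in \cite[Section~6]{Ni24}, we obtain the extrapolation theorem by attaching a weight to each pair $f\in\mb{X}$, $g\in\mb{X}'$.

\begin{theorem}\label{thm:pair}
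Let $p$, $\mb{X}$, $a$, $b$ be as in Theorem~\ref{thm:A}, and let $\max\{\alpha,\beta\}\leq\tau\leq\alpha\beta$. For all $f,g$ with $\|f\|_{\mb{X}}=\|g\|_{\mb{X}'}=1$ there is a $W\in A_p$ such that
\[
[W]_p\leq8\cdot9^dn^{\frac12}\tau,\qquad\|f\|_{L^p_W}\leq3^{\frac1p},\qquad\|g\|_{L^{p'}_{W^{-1}}}\leq3^{\frac1{p'}}n^2\frac{\alpha\beta}\tau.
\]
\end{theorem}

We need two lemmas. The first one replaces the saturation hypotheses.

\begin{lemma}\label{lem:saturation}
Let $\mb{X}$ be an $\F^n$-directional Banach function space such that $\MK$ is bounded on $\XK$. Then $\ind_Qu\in\mb{X}\cap\mb{X}'$ for every cube $Q$ and every $u\in\F^n$. If $\mb{X}$ has the Fatou property, then it is K\"othe reflexive.
\end{lemma}
\begin{proof}
For $f\in\mb{X}$, the mapping $\mc{K}(f)(x):=\{\lambda f(x):|\lambda|\leq1\}$ has norm $\|f\|_{\mb{X}}$ in $\XK$, and $\langle f\rangle_Q\ind_Q$ is a selection of $\MK\mc{K}(f)$. Hence $f\mapsto\langle f\rangle_Q\ind_Q$ is bounded on $\mb{X}$. If $v$ is orthogonal to the subspace $\{\langle f\rangle_Q:f\in\mb{X}\}$, then $\ind_Qv$ annihilates $\mb{X}$, so $v=0$. Thus this subspace is all of $\F^n$, and $\ind_Qu\in\mb{X}$ for every $u$.

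Since $u\mapsto\|\ind_Qu\|_{\mb{X}}$ is a norm on $\F^n$, there is a constant $C_Q$ with $|\int_Qf\,\mathrm{d}x|\leq C_Q\|f\|_{\mb{X}}$. Multiplying $f$ by a unimodular function gives $\int_Q|f\cdot u|\,\mathrm{d}x\leq C_Q|u|\|f\|_{\mb{X}}$, that is, $\ind_Qu\in\mb{X}'$.

By the directional ideal property, $\mb{X}$ contains all bounded functions with bounded support. So every non-zero measurable $g$ has a non-zero restriction $\ind_Eg\in\mb{X}$. For spaces with this property, the Fatou property implies K\"othe reflexivity by the directional Lorentz--Luxemburg theorem \cite[Theorem~3.6]{Ni24}.
\end{proof}

For measurable $F:\R^d\to\mc{K}$ and $g:\R^d\to\F^n$ we write $|F\cdot g|(x):=\sup_{v\in F(x)}|v\cdot g(x)|$.

\begin{lemma}\label{lem:support}
We have $\int|F\cdot g|\,\mathrm{d}x=\sup_{f\in S^0(F)}\int|f\cdot g|\,\mathrm{d}x$. If all selections of $F$ are locally integrable, then $M(|F\cdot u|)\leq|\MK F\cdot u|$ for every $u\in\F^n$.
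\end{lemma}
\begin{proof}
There are selections $f_1,f_2,\ldots$ whose values are dense in $F(x)$ for a.e.\ $x$, see \cite[Proposition~2.3]{Ni24}. Each function $\max_{j\leq m}|f_j\cdot g|$ equals $|f\cdot g|$ for a selection $f$ glued together from $f_1,\ldots,f_m$. The identity follows by monotone convergence. Now apply it to $g=\ind_Qu$. After multiplying a selection $f$ by a unimodular function we have $\langle|f\cdot u|\rangle_Q=\langle f\rangle_Q\cdot u$, and this is at most $|\MK F\cdot u|(x)$ for $x\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We use the convex-set valued Rubio de Francia algorithm of \cite{BC22, Ni24}, written in terms of support functions. For $h\in\mb{X}$ let $F_k:=(\MK)^k\mc{K}(h)$ and
\[
\mc{R}h(x,u):=\sum_{k=0}^\infty(2a)^{-k}|F_k\cdot u|(x).
\]
Since $\|F_k\|_{\XK}\leq a^k\|h\|_{\mb{X}}$, Lemma~\ref{lem:support} shows that for $u\in\F^n$ and $\psi\in\mb{X}'$,
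\begin{equation}\label{eq:RdF}
\begin{gathered}
|h\cdot u|\leq\mc{R}h(\cdot,u),\qquad M(\mc{R}h(\cdot,u))\leq2a\,\mc{R}h(\cdot,u),\\
\int\mc{R}h(x,\psi(x))\,\mathrm{d}x\leq2\|h\|_{\mb{X}}\|\psi\|_{\mb{X}'}.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:saturation} we may take $\psi=\ind_Qe_j$, so $\mc{R}h(x,\cdot)$ is a finite seminorm for a.e.\ $x$. Define $\mc{R}'$ on $\mb{X}'$ in the same way, with $b$ in place of $a$. It satisfies \eqref{eq:RdF} with $b$ in place of $a$ and the two spaces interchanged.

Let $Q_0:=[0,1]^d$ and, for $\varepsilon>0$,
\[
\xi:=\mc{R}f+\varepsilon\sum_{j=1}^n\mc{R}(\ind_{Q_0}e_j),\qquad\eta:=\mc{R}'g+\varepsilon\sum_{j=1}^n\mc{R}'(\ind_{Q_0}e_j).
\]
By \eqref{eq:RdF} we have $2a\,\xi(\cdot,u)\geq\varepsilon|u|M\ind_{Q_0}$, and similarly for $\eta$. Thus $\xi$ and $\eta$ are norm functions, and they satisfy \eqref{eq:A1} with the constants $2a$ and $2b$. Moreover, $\xi^\ast(x,f(x))\leq1$ and $\eta^\ast(x,g(x))\leq1$ a.e., and for small $\varepsilon$,
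\[
\int\eta(x,f(x))\,\mathrm{d}x\leq3,\qquad\int\xi(x,g(x))\,\mathrm{d}x\leq3.
\]
As $(2a)^{1/p'}(2b)^{1/p}=2\alpha\beta$, Theorem~\ref{thm:C} applies with $(2a,2b,2\tau)$ in place of $(a,b,\tau)$. The resulting weight has the asserted characteristic, and
\[
|Wf|^p\leq\eta(\cdot,f),\qquad|W^{-1}g|^{p'}\leq\Big(n^2\frac{\alpha\beta}\tau\Big)^{p'}\xi(\cdot,g).
\]
Integrating these inequalities finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $0\neq f\in\mb{X}$ and $\|g\|_{\mb{X}'}=1$, and let $\tau$ be admissible. Take the weight $W$ that Theorem~\ref{thm:pair} attaches to $f/\|f\|_{\mb{X}}$ and $g$. Then $f\in L^p_W$, so $Tf$ is defined, and
\[
\int|Tf\cdot g|\,\mathrm{d}x\leq\phi([W]_p)\|f\|_{L^p_W}\|g\|_{L^{p'}_{W^{-1}}}\leq3n^2\frac{\alpha\beta}\tau\phi(C\tau)\|f\|_{\mb{X}}.
\]
Since $\mb{X}''=\mb{X}$ by Lemma~\ref{lem:saturation}, this gives \eqref{eq:new}. For $f=0$, \eqref{eq:hyp} gives $Tf=0$.
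\end{proof}

The proof uses \eqref{eq:hyp} only for the one function $f$. Hence Theorem~\ref{thm:A} also holds for pairs of functions, in the formulation of \cite[Theorem~6.1]{Ni24}.

\section{Proof of Theorem~\ref{thm:B}}\label{sec:sharp}

We use three facts about scalar weights. For $1<r<\infty$,
\begin{equation}\label{eq:buckley}
\|M\|_{L^r_v\to L^r_v}\lesssim_dr'[v]_r^{r'},\qquad\|\omega^{\frac1r}Mf\|_{L^r}\lesssim_dr'\|(M\omega)^{\frac1r}f\|_{L^r}.
\end{equation}
The first estimate is Buckley's \cite{Bu93}, with the dependence on $r$ as in \cite{HP13}. The second is due to Fefferman and Stein \cite{FS71}. The third fact is a consequence of the sharp reverse H\"older inequality of \cite{HP13}: there is an $\varepsilon_d\in(0,1]$ such that
\[
\int_Ev^r\,\mathrm{d}x\leq2\Big(\frac{|E|}{|Q|}\Big)^{\varepsilon_d/[v]_r^r}\int_Qv^r\,\mathrm{d}x\qquad(E\subseteq Q).
\]
Let $W\in A_p$ and $t:=[W]_p$. Testing the averaging operators on scalar multiples of a vector $u\neq0$ shows that $[|Wu|]_p\leq t$ and $[|W^{-1}u|]_{p'}\leq t$. Hence, if $E\subseteq Q$ and $|E|\leq\theta|Q|$ with $\theta\leq1$, then
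\begin{equation}\label{eq:Ainfty}
\|\ind_Eu\|_{L^p_W}^p\leq2\theta^{\varepsilon_d/t^p}\|\ind_Qu\|_{L^p_W}^p,\qquad
\|\ind_Eu\|_{L^{p'}_{W^{-1}}}^{p'}\leq2\theta^{\varepsilon_d/t^{p'}}\|\ind_Qu\|_{L^{p'}_{W^{-1}}}^{p'}.
\end{equation}

Our examples have the form $\mb{X}=X[\F^n]:=\{f:|f|\in X\}$, where $X$ is a scalar Banach function space with the Fatou property. In this case $\mb{X}'=X'[\F^n]$, and $\|F\|_{\XK}$ is the $X$-norm of $|F|:=\sup_{u\in F}|u|$, see \cite[Section~3.2]{Ni24}. As $|\MK F|\leq M|F|$, the bounds \eqref{eq:abd} follow from the corresponding bounds for $M$ on $X$ and $X'$.

\begin{proposition}\label{prop:example}
Let $1<p<\infty$ and $a,b\geq2$. There are a scalar space $X_0=L^q_w(\R^d)$ with $1<q<\infty$, and bounded, compactly supported $g_0,h_0\geq0$, such that:
\begin{enumerate}[(a)]
\item\label{it:ex1} $\|M\|_{X_0\to X_0}\lesssim_da$ and $\|M\|_{X_0'\to X_0'}\lesssim_db$;
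\item\label{it:ex2} the operator $T_0f:=(\int fg_0\,\mathrm{d}x)h_0$ has norm $\|g_0\|_{X_0'}\|h_0\|_{X_0}\gtrsim_d\alpha\beta$ on $X_0$;
\item\label{it:ex3} if $W\in A_p$ and $t=[W]_p$, then $\|T_0\|_{L^p_W\to L^p_W}\leq4t\,2^{-\varepsilon_d(\alpha+\beta)/t}$.
\end{enumerate}
\end{proposition}

The weight $w$ is built from power singularities on the cubes $B_k:=[2\cdot4^k,3\cdot4^k]^d$, $k\geq0$. Their triples $3B_k=[4^k,4^{k+1}]^d$ have disjoint interiors. With $x_k$ the center of $B_k$, let
\[
\omega_k(x):=\max\Big\{1,\Big(\frac{2|x-x_k|_\infty}{\ell(B_k)}\Big)^{-d(1-\frac1b)}\Big\}.
\]
Then $\omega_k=1$ outside $B_k$, and for the concentric subcube $I\subseteq B_k$ of measure $\theta|B_k|$,
\begin{equation}\label{eq:omega}
\int_I\omega_k\,\mathrm{d}x=|B_k|\int_0^\theta s^{\frac1b-1}\,\mathrm{d}s=b\,\theta^{\frac1b}|B_k|.
\end{equation}
We also have $M\omega_k\lesssim_db\,\omega_k$. It suffices to check this for $\omega(x)=|x|_\infty^{-d(1-1/b)}$. If $x\in Q$ and $\ell(Q)\leq|x|_\infty/2$, then $\omega\leq2^d\omega(x)$ on $Q$. Otherwise $Q\subseteq[-3\ell(Q),3\ell(Q)]^d$, and the average of $\omega$ over the latter cube is at most $b\,\omega(x)$.

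\begin{lemma}\label{lem:separated}
Let $1<r<\infty$ and $v=\prod_{k=0}^mv_k$, where $v_k\in\{\omega_k^{1/r},\omega_k^{-1/r'}\}$ for each $k$. Then $\|M\|_{L^r_v\to L^r_v}\lesssim_dr'b$.
\end{lemma}
\begin{proof}
Let $\mb{E}f$ equal $\langle f\rangle_{B_k}$ on $B_k$ for $0\leq k\leq m$, and equal $f$ elsewhere. We claim that, for $f\geq0$,
\begin{equation}\label{eq:localglobal}
Mf\leq\sum_{k=0}^m\ind_{3B_k}M(f\ind_{3B_k})+3^d\,\mb{E}M\mb{E}f\qquad\text{a.e.}
\end{equation}
Let $x\in Q$. Put $\widetilde f:=f-f\ind_{3B_k}$ if $x\in3B_k$ for some $k\leq m$, and $\widetilde f:=f$ otherwise. If $B_j$ meets $Q$ and $x\notin3B_j$, then $\ell(Q)\geq\ell(B_j)$ and so $B_j\subseteq3Q$. Hence $\langle\widetilde f\rangle_Q\leq3^d\langle\mb{E}f\rangle_{3Q}$. If moreover $x\in B_k$ and $\langle\widetilde f\rangle_Q\neq0$, then $Q$ leaves $3B_k$, so that $B_k\subseteq3Q$ and $\langle\mb{E}f\rangle_{3Q}\leq\inf_{B_k}M\mb{E}f$. In all cases $\langle\widetilde f\rangle_Q\leq3^d\,\mb{E}M\mb{E}f(x)$, which proves \eqref{eq:localglobal}.

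On $3B_k$ we have $v=v_k$, and $\|M\|_{L^r_{v_k}\to L^r_{v_k}}\lesssim_dr'b$. For $v_k=\omega_k^{1/r}$ this follows from the second estimate in \eqref{eq:buckley}. For $v_k=\omega_k^{-1/r'}$ it follows from the first one, since $[v_k]_r^{r'}\lesssim_db$. This bounds the sum in \eqref{eq:localglobal}. By \eqref{eq:omega}, both $\langle v^r\rangle_{B_k}$ and $\langle v^{-r'}\rangle_{B_k}$ are at most $b$. Thus $\|\mb{E}\|_{L^r_v\to L^r}\leq b^{1/r'}$ and $\|\mb{E}\|_{L^r\to L^r_v}\leq b^{1/r}$. Together with $\|M\|_{L^r\to L^r}\lesssim_dr'$, this bounds the last term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The statement is unchanged when $(p,a,X_0,g_0,W)$ is exchanged with $(p',b,X_0',h_0,W^{-1})$, so we may assume that $a\geq b$. Set
\[
m:=\lceil a/b\rceil,\qquad q:=1+\frac1m,\qquad w:=\omega_0^{-\frac1{q'}}\prod_{k=1}^m\omega_k^{\frac1q}.
\]
Lemma~\ref{lem:separated} applies to $(q,w)$ and to $(q',w^{-1})$. Since $q'b=(m+1)b\leq3a$ and $qb\leq2b$, we obtain \ref{it:ex1}.

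Let $I_k\subseteq B_k$ be the concentric subcubes with $|I_0|=2^{-a}$ and $|I_k|=2^{-b}|B_k|$ for $k\geq1$. The cube $Q_k:=[0,4^{k+1}]^d$ contains $I_0$ and $I_k$. Define
\[
g_0:=\ind_{I_0},\qquad h_0:=m^{-\frac1p}\sum_{k=1}^m|Q_k|^{-1}\ind_{I_k}.
\]
By \eqref{eq:omega} we have $\|g_0\|_{X_0'}=(b2^{-a/b})^{1/q'}\geq\frac12b^{1/q'}$. For $k\leq m$ we have $|Q_k|^{-q}|B_k|=4^{-d}|Q_k|^{-1/m}\geq4^{-3d}$, and also $m^{1/q}\geq m/2$. Therefore
\[
\|h_0\|_{X_0}=m^{-\frac1p}\Big(\sum_{k=1}^m|Q_k|^{-q}\,\frac b2|B_k|\Big)^{\frac1q}\gtrsim_dm^{\frac1{p'}}b^{\frac1q}.
\]
As $m^{1/p'}b\geq\alpha\beta$, this proves \ref{it:ex2}.

For \ref{it:ex3}, let $f\in L^p_W$ and $u_k:=|Q_k|^{-1}\int_{I_0}f\,\mathrm{d}x$. By \eqref{eq:Ap} there is a $v\neq0$ with
\[
\|\ind_{Q_k}u_k\|_{L^p_W}\|\ind_{Q_k}v\|_{L^{p'}_{W^{-1}}}\leq t\Big|\int_{I_0}f\cdot v\,\mathrm{d}x\Big|\leq t\|f\|_{L^p_W}\|\ind_{I_0}v\|_{L^{p'}_{W^{-1}}}.
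\]
Applying \eqref{eq:Ainfty} to $I_k\subseteq Q_k$ and to $I_0\subseteq Q_k$ gives
\[
\|\ind_{I_k}u_k\|_{L^p_W}\leq2t\,2^{-\varepsilon_d\left(\frac1p(\beta/t)^p+\frac1{p'}(\alpha/t)^{p'}\right)}\|f\|_{L^p_W}.
\]
By Young's inequality, the bracket in the exponent is at least $(\alpha+\beta)/t-1$. Since $T_0f=m^{-1/p}\sum_{k=1}^m\ind_{I_k}u_k$ and the $I_k$ are disjoint, \ref{it:ex3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\nu:=\max\{\alpha,\beta\}$. For \ref{it:B2}, take $\mb{X}=X_0[\F^n]$ and $T=c\,\nu^{\gamma-1}T_0$. The function $y^{\gamma-1}2^{-\varepsilon_dy}$ is bounded on $(0,\infty)$. Hence Proposition~\ref{prop:example}\ref{it:ex3} gives $\|T\|_{L^p_W\to L^p_W}\leq[W]_p^\gamma$ for a suitable $c=c(d,\gamma)>0$, while $\|T\|_{\mb{X}\to\mb{X}}\gtrsim_{d,\gamma}\nu^{\gamma-1}\alpha\beta$.

For \ref{it:B1}, we enlarge $X_0$ by a function that excludes all weights of small characteristic. Let $P_r:=[-r,r]^d$, and let
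\[
f_\ast(x):=|x|_\infty^{-d(1-\frac2a)}\ind_{P_1}(x)+|x|_\infty^{-\frac{2d}b}\ind_{\R^d\setminus P_1}(x),
\]
so that $f_\ast\in L^{a'}+L^b$. With $c_d:=\varepsilon_d/4$, we claim that
\begin{equation}\label{eq:exclude}
W\in A_p\text{ and }f_\ast e_1\in L^p_W\quad\Longrightarrow\quad t:=[W]_p\geq c_d\nu.
\end{equation}
Indeed, \eqref{eq:Ainfty} gives, as $r\to0$,
\[
r^{\frac{2d}a}\leq\int_{P_r}f_\ast\,\mathrm{d}x\leq\|f_\ast e_1\|_{L^p_W}\|\ind_{P_r}e_1\|_{L^{p'}_{W^{-1}}}=O\big(r^{d\varepsilon_d/(p't^{p'})}\big).
\]
For $r>1$ we have $f_\ast\geq r^{-2d/b}$ on $P_r$, and so
\[
0<\|\ind_{P_1}e_1\|_{L^p_W}\leq2r^{-d\varepsilon_d/(pt^p)}\|\ind_{P_r}e_1\|_{L^p_W}\leq2r^{\frac{2d}b-d\varepsilon_d/(pt^p)}\|f_\ast e_1\|_{L^p_W}.
\]
These force $t^{p'}\geq\varepsilon_da/(2p')$ and $t^p\geq\varepsilon_db/(2p)$. Since $y^{1/y}\leq2$ for $y\geq1$, \eqref{eq:exclude} follows.

Let $h:=h_0/\|h_0\|_{X_0}$, and choose $f_0\geq0$ with $\|f_0\|_{X_0}=1$ and $\int f_0g_0\,\mathrm{d}x=\|g_0\|_{X_0'}$. Then $T_0f_0=\|g_0\|_{X_0'}\|h_0\|_{X_0}h$. By Proposition~\ref{prop:example}, there is a $C_d\geq1$ with
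\begin{equation}\label{eq:linear}
\|he_1\|_{L^p_W}\leq C_d\frac{[W]_p}{\alpha\beta}\|f_0e_1\|_{L^p_W}\qquad(W\in A_p).
\end{equation}
Choose a bounded, compactly supported $g\geq0$ with $\|g\|_{X_0'}\leq1$ and $\int hg\,\mathrm{d}x\geq\frac12$, and put $K:=\max\{\|g\|_{L^a},\|g\|_{L^{b'}}\}$. We equip $X:=X_0+L^{a'}+L^b$ with the norm
\[
\|f\|_X:=\inf\big\{\|f_1\|_{X_0}+K\|f_2\|_{L^{a'}}+K\|f_3\|_{L^b}:f=f_1+f_2+f_3\big\}.
\]
This is a reflexive Banach function space, so it has the Fatou property. Its dual is $X_0'\cap L^a\cap L^{b'}$, normed by $\max\{\|\cdot\|_{X_0'},K^{-1}\|\cdot\|_{L^a},K^{-1}\|\cdot\|_{L^{b'}}\}$. In particular $\|g\|_{X'}\leq1$, and hence $\|h\|_X\geq\frac12$. The operator $M$ has norm $\lesssim_da$ on each of the three summands, and norm $\lesssim_db$ on each of their duals. Thus $\mb{X}:=X[\F^n]$ satisfies \eqref{eq:abd}.

Finally, let
\[
f:=\Big(f_0+h+\frac{f_\ast}{\|f_\ast\|_X}\Big)e_1,\qquad\Phi:=\inf_{\nu\leq\tau\leq\alpha\beta}\frac{\alpha\beta}\tau\phi(c_d\tau).
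\]
Then $0<\|f\|_{\mb{X}}\leq3$, and $f\in\bigcup_{W\in A_p}L^p_W$ by Theorem~\ref{thm:pair}. Define $Tf:=C_d^{-1}\Phi\,he_1$, and let $T$ vanish on all other functions. Then $\|Tf\|_{\mb{X}}\geq(6C_d)^{-1}\Phi\|f\|_{\mb{X}}$.

To verify \eqref{eq:hyp}, let $f\in L^p_W$ with $t=[W]_p<\infty$. By \eqref{eq:exclude}, the number $\tau:=\min\{t/c_d,\alpha\beta\}$ lies in $[\nu,\alpha\beta]$. Using \eqref{eq:linear} and $f_0,h\leq|f|$, we conclude that
\[
\|Tf\|_{L^p_W}\leq\Phi\min\Big\{1,\frac t{\alpha\beta}\Big\}\|f\|_{L^p_W}\leq\Phi\frac{\tau}{\alpha\beta}\|f\|_{L^p_W}\leq\phi(c_d\tau)\|f\|_{L^p_W}\leq\phi(t)\|f\|_{L^p_W}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Scalar Calder\'on--Zygmund operators}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
For $n=1$, \eqref{eq:ab} holds with the norms of $M$ on $X$ and $X'$, as noted in Section~\ref{sec:sharp}. By \eqref{eq:A2} we may apply Theorem~\ref{thm:A} with $p=2$ and $\phi(t)=C_Tt^2$. The choice $\tau=\max\{a,b\}^{1/2}$ gives the result.
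\end{proof}

\subsection{The Hilbert transform}
Matrix weights built from the distance to a Cantor set were used by Bu, Yang, and Yuan to prove lower bounds in terms of $[W]_p$, see \cite{BYY26a, BYY26b}. We use a weight of this type, but estimate the maximal operator instead of the characteristic.

Fix $a\geq3$, and set $s:=\frac12-\frac1{2a}$ and $\lambda:=2^{-1/s}\in[\frac18,\frac14)$. Let $\mc{C}_0:=\{[0,1]\}$. We obtain $\mc{C}_{k+1}$ by replacing each $J\in\mc{C}_k$ with its two end intervals of length $\lambda|J|$. Let $E$ be the resulting Cantor set, and let $\mu$ be the probability measure on $E$ that gives mass $2^{-k}=|J|^s$ to each $J\in\mc{C}_k$. Put
\[
\theta(x):=\mu((-\infty,x]),\qquad\delta(x):=\min\{1,\operatorname{dist}(x,E)\},\qquad\sigma:=\delta^{-s},
\]
and write $\sigma(I):=\int_I\sigma\,\mathrm{d}x$.

\begin{lemma}\label{lem:cantor}
We have $\sigma(J)\eqsim a|J|^{1-s}$ for all $J\in\mc{C}_k$, $k\geq0$. For every interval $I$,
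\[
\langle\sigma\rangle_I\lesssim a\inf_I\sigma,\qquad\mu(I)\langle\sigma\rangle_I\lesssim a.
\]
\end{lemma}
\begin{proof}
Up to a null set, $J$ is the union over $j\geq0$ of $2^j=\lambda^{-js}$ gaps of length $(1-2\lambda)\lambda^j|J|$. Hence
\[
\sigma(J)\eqsim|J|^{1-s}\sum_{j=0}^\infty\lambda^{j(1-2s)}\eqsim a|J|^{1-s},
\]
because $1-2s=1/a$.

Suppose that $\lambda^{k+1}<|I|\leq\lambda^k$ for some $k\geq0$. Distinct members of $\mc{C}_k$ are more than $2\lambda^k$ apart, so $3I$ meets at most two of them. At a point of $I$ outside these, $\delta$ is at least the minimum of $|I|$ and the distance to their endpoints. Therefore $\mu(I)\lesssim|I|^s$ and $\sigma(I)\lesssim a|I|^{1-s}$. Covering longer intervals by unit intervals, we get for every $I$, with $r:=\min\{1,|I|\}$,
\[
\mu(I)\lesssim r^s,\qquad\langle\sigma\rangle_I\lesssim ar^{-s}.
\]
This gives the second estimate. It also gives the first one if $\sup_I\delta\leq2r$. In the remaining case $\sup_I\delta>2|I|$, and then $\sigma$ is constant on $I$ up to a factor of $2$.
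\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
It suffices to treat $n=2$, since we can append an identity block. Define $W$ by
\[
|Wu|^2=\sigma^{-1}|u_1|^2+\sigma|u_2-\theta u_1|^2,\qquad\text{so that}\qquad|W^{-1}v|^2=\sigma|v_1+\theta v_2|^2+\sigma^{-1}|v_2|^2.
\]
The constant rotation $(v_1,v_2)\mapsto(v_2,-v_1)$ maps $\mb{X}'=L^2_{W^{-1}}$ isometrically onto $\mb{X}=L^2_W$ and commutes with $\MK$. So we only need to bound $\MK$ on $\XK$.

If $x,y\in I$, then $|\theta(x)-\theta(y)|\leq\mu(I)$, and hence
\[
|W(x)u|\leq\Big(\frac{\sigma(y)^{\frac12}}{\sigma(x)^{\frac12}}+\frac{\sigma(x)^{\frac12}}{\sigma(y)^{\frac12}}+\mu(I)\sigma(x)^{\frac12}\sigma(y)^{\frac12}\Big)|W(y)u|.
\]
Let $F\in\XK$ and $h(y):=\sup_{u\in F(y)}|W(y)u|$. Then $\|h\|_{L^2}=\|F\|_{\XK}$ by \cite[Section~3.2]{Ni24}. Averaging over $y\in I$ and using Lemma~\ref{lem:cantor}, we obtain
\[
\sup_{u\in\MK F}|Wu|\lesssim\sigma^{-\frac12}M(\sigma^{\frac12}h)+\sigma^{\frac12}M(\sigma^{-\frac12}h)+a\,\sigma^{\frac12}M_\sigma(\sigma^{-\frac12}h),
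\]
where $M_\sigma$ is the uncentered maximal operator of the measure $\sigma\,\mathrm{d}x$. Lemma~\ref{lem:cantor} gives $[\sigma^{\pm1/2}]_2^2\lesssim a$, so by \eqref{eq:buckley} the first two terms have $L^2$ norm $\lesssim a\|h\|_{L^2}$. The same holds for the third, since on the real line $M_\sigma$ is bounded on $L^2(\sigma\,\mathrm{d}x)$ with an absolute constant. This proves the bounds for $\MK$.

For the lower bound, let $\sigma_N:=\min\{\sigma,N\}\ind_{[0,1]}$, $f_N:=\sigma_N(1,\theta)$, and $g_N:=\sigma_N(\theta,-1)$. Then $\|f_N\|_{\mb{X}}\|g_N\|_{\mb{X}'}\leq\sigma([0,1])\lesssim a$, and
\[
\int Hf_N\cdot g_N\,\mathrm{d}x=\frac1\pi\iint\frac{\theta(x)-\theta(y)}{x-y}\sigma_N(x)\sigma_N(y)\,\mathrm{d}y\,\mathrm{d}x.
\]
The kernel is non-negative because $\theta$ is increasing. For $J\in\mc{C}_k$, let $J^-$ and $J^+$ be the leftmost and the rightmost member of $\mc{C}_{k+2}$ inside $J$. The rectangles $J^+\times J^-$, over all $J$ and $k$, are pairwise disjoint. On $J^+\times J^-$ the kernel is at least $2^{-k-1}\lambda^{-k}$. Letting $N\to\infty$ and using Lemma~\ref{lem:cantor}, we find
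\[
a\|H\|_{\mb{X}\to\mb{X}}\gtrsim\sum_{k=0}^\infty2^k\cdot2^{-k}\lambda^{-k}\big(a\lambda^{k(1-s)}\big)^2=a^2\sum_{k=0}^\infty\lambda^{k/a}\eqsim a^3.\qedhere
\]
\end{proof}

\begin{thebibliography}{JQWX26}

\bibitem[BC22]{BC22} M.~Bownik and D.~Cruz-Uribe, \emph{Extrapolation and factorization of matrix weights}, arXiv:2210.09443.

\bibitem[BYY26a]{BYY26a} F.~Bu, D.~Yang, and W.~Yuan, \emph{Sharp matrix-weighted lower bounds for non-degenerate convolution Calder\'on--Zygmund operators}, arXiv:2609.33560.

\bibitem[BYY26b]{BYY26b} F.~Bu, D.~Yang, and W.~Yuan, \emph{Sharp weak-type inequalities for scalar and matrix weights}, arXiv:2611.22671.

\bibitem[Bu93]{Bu93} S.~M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem[Ca26]{Ca26} M.~Cao, \emph{Multilinear extrapolation on Banach function spaces}, arXiv:2610.35364.

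\bibitem[CMM22]{CMM22} M.~Cao, J.~J. Mar\'in, and J.~M. Martell, \emph{Extrapolation on function and modular spaces, and applications}, Adv. Math. \textbf{406} (2022), 108520.

\bibitem[CMP11]{CMP11} D.~Cruz-Uribe, J.~M. Martell, and C.~P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, Basel, 2011.

\bibitem[DPTV24]{DPTV24} K.~Domelevo, S.~Petermichl, S.~Treil, and A.~Volberg, \emph{The matrix $A_2$ conjecture is false, i.e.\ $3/2>1$}, arXiv:2402.06961.

\bibitem[FS71]{FS71} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem[Hy12]{Hy12} T.~Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem[HP13]{HP13} T.~Hyt\"onen and C.~P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

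\bibitem[JQWX26]{JQWX26} Y.~Jiao, X.~Quan, L.~Wu, and G.~Xie, \emph{On the matrix $A_p$ conjecture}, arXiv:2609.14584.

\bibitem[KP89]{KP89} M.~A. Krasnosel'ski\u{\i} and A.~V. Pokrovski\u{\i}, \emph{Systems with hysteresis}, Springer, Berlin, 1989.

\bibitem[Le26]{Le26} A.~K. Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem[NPTV17]{NPTV17} F.~Nazarov, S.~Petermichl, S.~Treil, and A.~Volberg, \emph{Convex body domination and weighted estimates with matrix weights}, Adv. Math. \textbf{318} (2017), 279--306.

\bibitem[Ne98]{Ne98} C.~J. Neugebauer, \emph{The precise range of indices for the $RH_r$- and $A_p$-weight classes}, arXiv:math/9809162.

\bibitem[Ni23]{Ni23} Z.~Nieraeth, \emph{Extrapolation in general quasi-Banach function spaces}, J. Funct. Anal. \textbf{285} (2023), arXiv:2211.03458.

\bibitem[Ni24]{Ni24} Z.~Nieraeth, \emph{A lattice approach to matrix weights}, arXiv:2408.14666.

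\bibitem[Wa26]{Wa26} C.~Waters, \emph{$A_\infty$ and sharp off-diagonal extrapolation for matrix weights}, arXiv:2612.47117.

\end{thebibliography}
\end{document}
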